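\documentclass[10pt]{amsart}
\usepackage{amssymb, eucal}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\BN}{\mathbb{N}}
\newcommand{\cu}[1]{\mathcal{#1}}

\begin{document}

\title{A Short Proof of the Expansion Theorem for Real-valued Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Keisler's Expansion Theorem equips the models of a $[0,1]$-valued theory in a countable vocabulary with a definable distance
for which all predicates and functions are uniformly continuous. We prove it by a single recursion that deals with one symbol
at each scale. The argument treats predicate and function symbols together, uses no results from continuous model theory,
and gives explicit moduli of uniform continuity, which can be taken to be linear.
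\end{abstract}

\maketitle

\setcounter{tocdepth}{2}

\tableofcontents

\section{Introduction}

We give a short, self-contained proof of the Expansion Theorem of Keisler [Ke].
The theorem concerns general structures, whose predicates take values in $[0,1]$ and whose predicates and functions
are subject to no continuity requirement. If the vocabulary has countably many predicate and function symbols, it provides
pseudo-metric formulas $d_m(x,y)$ that converge uniformly to a distance $D$ for which every symbol is uniformly continuous.
Neither the formulas nor the moduli depend on the structure. This is what allows [Ke] to transfer the model theory of
metric structures in [BBHU] to general structures.

For complete theories, and without the requirement that each $d_m$ be a pseudo-metric, [Ke] traces the result to arguments of
Iovino [I94] and Ben Yaacov [BY05], combined with Theorem 4.23 of [BU]. The only earlier proof of the full statement that we know
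is in Section 3.3 of [Ke]. It first settles the case without function symbols. To handle function symbols, it adds a predicate
for each constant-free atomic formula, passes to a relational reduct, and translates formulas among the three vocabularies.
The moduli for the functions then come from the uniform continuity of formulas (Theorem 3.5 of [BBHU]), its extension to
uniform limits, and a pre-metric version of Proposition 9.23 of [BBHU] on definable functions.

Our proof needs none of those steps, and is about as long as the relational case alone.
The difficulty with a function symbol $F$ is a circularity: enlarging the distance between arguments, in order to make $F$ continuous,
also enlarges the distance between values of $F$. We break the circle by separating scales.
List the symbols so that each occurs infinitely often. At stage $m$, secure the continuity of the $m$-th symbol
at scale $2^{-m}$, without raising any distance to a value above $2^{-m}$. Later stages act only at smaller scales,
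so they cannot undo the work of stage $m$.

Several ingredients are borrowed. The formulas $\sup_{\vec z}|P(x,\vec z)-P(y,\vec z)|$, their combination by maxima,
the change of one argument at a time, and the form of the axioms for $D$ are taken from [Ke].
Truncating the $m$-th pseudo-metric at $2^{-m}$ is a standard way to metrize a countable product.
Repeatedly pulling a distance back along the operations, with diminishing weight, is familiar from discounted behavioral
pseudo-metrics [DGJP], and Pop{\l}awski [Po] uses it to make finitely many continuous self-maps of a metric space Lipschitz.
Hanson [Ha], Section 5, makes the predicates of a countable relational metric signature Lipschitz by a change of metric.
Our contribution is the recursion (\ref{e-recursion}) below and its use to prove the theorem in one step.

Section 2 contains the definitions. In Section 3 we prove the theorem, and then observe that a suitable listing of the
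symbols gives linear moduli.

\section{Basic Definitions}

We follow the terminology of [Ke].

\subsection{General Structures}

Let $V$ be a vocabulary, that is, a set of finitary predicate symbols, finitary function symbols, and constant symbols.
A \emph{general structure} $\cu M$ for $V$ has a non-empty universe $M$, and interprets these symbols by arbitrary maps
$M^k\to[0,1]$, arbitrary maps $M^k\to M$, and elements of $M$, respectively.
Formulas are built from atomic formulas, without equality, using $\sup$ and $\inf$ as quantifiers and the continuous maps
$[0,1]^n\to[0,1]$, $n\ge0$, as connectives. A \emph{theory} $T$ is a set of sentences, and its \emph{general models} are
the general structures in which all these sentences have value $0$.

A sequence of formulas $\langle d_m(x,y)\rangle_{m\in\BN}$ is \emph{Cauchy in} $T$ if for every $\varepsilon>0$ there is an $m$
such that $|d_n-d_m|\le\varepsilon$ holds identically in all general models of $T$ for all $n\ge m$.
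We omit the superscript in $\varphi^{\cu M}$, the interpretation of $\varphi$ in $\cu M$, when the structure is understood.

\subsection{Pre-metric Structures}

The following notation lets us treat both kinds of symbols at once. Given a $k$-ary symbol $S$ and a binary formula or mapping $d$, put
\[
d[S](\vec x,\vec y)=
\begin{cases}
|S(\vec x)-S(\vec y)| & \mbox{if $S$ is a predicate symbol,}\\
d(S(\vec x),S(\vec y)) & \mbox{if $S$ is a function symbol.}
\end{cases}
\]
When $d$ is a pseudo-metric on $M$, $d[S]$ is a pseudo-metric on $M^k$.

A \emph{metric signature} $L$ singles out a binary predicate symbol $D$ as the distance, and assigns a \emph{modulus}
$\triangle_S\colon(0,1]\to(0,1]$ to every predicate or function symbol $S$. A general structure $\cu M$ is \emph{pre-metric for} $L$ if
$D$ is a pseudo-metric on $M$ and, for every such $S$, all tuples $\vec a,\vec b$ of the appropriate length, and all $\varepsilon\in(0,1]$,
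\[
D(a_i,b_i)<\triangle_S(\varepsilon)\mbox{ for all }i\quad\Longrightarrow\quad D[S](\vec a,\vec b)\le\varepsilon.
\]

\subsection{Pre-metric Expansions}

Let $D$ be a new binary predicate symbol, and let $V_D=V\cup\{D\}$.

\begin{df} \label{d-expansion}
A \emph{pre-metric expansion} of a $V$-theory $T$ is a $V_D$-theory $T_e$, together with a metric signature $L_e$ over $V_D$
with distance $D$, that has the following properties.
\begin{itemize}
\item[(i)] All general models of $T_e$ are pre-metric for $L_e$.
\item[(ii)] For some sequence of $V$-formulas $\langle d_m(x,y)\rangle_{m\in\BN}$ that is Cauchy in $T$, the class of general
models of $T_e$ is $\{(\cu M,\lim_m d_m^{\cu M})\colon \cu M\models T\}$.
\end{itemize}
A sequence as in (ii) is a \emph{pseudo-metric approximate distance} if $d_m^{\cu M}$ is a pseudo-metric for all $m$ and all $\cu M\models T$.
\end{df}

\section{Building the Distance}

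In this section $V$ has at most countably many predicate and function symbols, and any number of constant symbols.
Theories need not be complete.

\subsection{The Expansion Theorem}

\begin{thm} \label{t-expansion} (Expansion Theorem, [Ke])
Each $V$-theory $T$ admits a pre-metric expansion that has a pseudo-metric approximate distance.
\end{thm}

\begin{proof}
Let $S_0,S_1,\ldots$ list the predicate and function symbols of $V$, each one infinitely often.
(If there are none, take $d_m=0$ for all $m$ in what follows.)
Write $\vec z(i/x)$ for the result of replacing the $i$-th entry of $\vec z$ by $x$.
We define $V$-formulas $d_m(x,y)$, starting from $d_0=0$. If $S_m$ has arity $k$, take a $k$-tuple $\vec z$ of fresh variables and put
\begin{equation} \label{e-recursion}
\begin{aligned}
e_m(x,y)&=\max_{1\le i\le k}\ \sup_{\vec z}\ d_m[S_m]\bigl(\vec z(i/x),\vec z(i/y)\bigr),\\
d_{m+1}&=\max\bigl(d_m,\min(e_m,2^{-m})\bigr),
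\end{aligned}
\end{equation}
where an empty maximum is $0$.

Work in an arbitrary general structure $\cu M$ for $V$. Pseudo-metrics with values in $[0,1]$ are closed under pullbacks, suprema, and
truncation at a positive constant, so by induction every $e_m$ and $d_m$ is a pseudo-metric.
The terms adjoined in (\ref{e-recursion}) from stage $m$ on are at most $2^{-m}$, so $d_m\le d_n\le\max(d_m,2^{-m})$ whenever $m\le n$.
Hence $\langle d_m\rangle_{m\in\BN}$ is Cauchy in $T$, and its limit $D$ is a pseudo-metric on $M$ with
\begin{equation} \label{e-squeeze}
d_m\le D\le\max(d_m,2^{-m})\qquad\mbox{for all }m.
\end{equation}

\textbf{Claim.} If $S=S_m$ has arity $k$ and $D(a_i,b_i)<2^{-m}$ for $1\le i\le k$, then $D[S](\vec a,\vec b)\le k2^{-m}$.
\medskip

Since $d_{m+1}(a_i,b_i)\le D(a_i,b_i)<2^{-m}$, (\ref{e-recursion}) forces $e_m(a_i,b_i)<2^{-m}$.
For $0\le i\le k$ let $\vec c_i=(b_1,\ldots,b_i,a_{i+1},\ldots,a_k)$. Then for $1\le i\le k$,
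\begin{align*}
D[S](\vec c_{i-1},\vec c_i)&\le\max\bigl(d_m[S](\vec c_{i-1},\vec c_i),2^{-m}\bigr)\\
&\le\max\bigl(e_m(a_i,b_i),2^{-m}\bigr)=2^{-m}.
\end{align*}
The first inequality is (\ref{e-squeeze}) for a function symbol, and is trivial for a predicate symbol.
The second comes from taking $\vec z=\vec c_i$ in the $i$-th term of $e_m$.
As $\vec c_0=\vec a$ and $\vec c_k=\vec b$, the triangle inequality gives the Claim.
\medskip

By the Claim, each $k$-ary symbol $S$ of $V$ obeys the modulus
\begin{equation} \label{e-modulus}
\triangle_S(\varepsilon)=2^{-m},\quad\mbox{where $m$ is least such that $S_m=S$ and $k2^{-m}\le\varepsilon$.}
\end{equation}
Such an $m$ exists because $S$ is listed infinitely often. Being a pseudo-metric, $D$ itself obeys $\triangle_D(\varepsilon)=\varepsilon/2$.
These moduli do not depend on $\cu M$, so they form one metric signature $L_e$ for which every $(\cu M,\lim_m d_m^{\cu M})$ is pre-metric.
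Finally, let
\[
T_e=T\cup\Bigl\{\sup_x\sup_y\max\bigl(|D(x,y)-d_m(x,y)|-2^{-m},0\bigr)\colon m\in\BN\Bigr\}.
\]
The new sentences imply that $D=\lim_m d_m$, and by (\ref{e-squeeze}) they hold when $D=\lim_m d_m$.
So the general models of $T_e$ are exactly the structures $(\cu M,\lim_m d_m^{\cu M})$ with $\cu M\models T$,
and both parts of Definition \ref{d-expansion} hold.
\end{proof}

\begin{ex}
The truncation in (\ref{e-recursion}) cannot be left out. Let $M=[0,1]$, with the predicate $P(x)=x$ and the function
$F(x)=\min(2x,1)$, listed as $P,F,P,F,\ldots$. If we used $d_{m+1}=\max(d_m,e_m)$, we would get $d_{2n+1}(0,a)=\min(2^na,1)$,
which does not converge uniformly in $a$.
\end{ex}

\subsection{Lipschitz Expansions}

In [Ke], a pre-metric structure is called \emph{Lipschitz} when all its moduli are linear.
The proof above gives this property as soon as each symbol is listed with bounded gaps.

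\begin{cor}
In Theorem \ref{t-expansion}, all the moduli of $L_e$ can be taken to be linear.
\end{cor}

\begin{proof}
The modulus $\triangle_D$ is already linear, and a $0$-ary symbol obeys every modulus.
Enumerate the predicate and function symbols of $V$, if there are any, as $R_0,R_1,\ldots$, allowing repetitions.
Put $S_m=R_n$, where $2^n$ is the largest power of $2$ that divides $m+1$.
Fix $S=R_n$ of arity $k\ge1$. It occurs among any $g=2^{n+1}$ consecutive terms of the list $S_0,S_1,\ldots$.

Given $\varepsilon\in(0,1]$, let $p\in\BN$ be least with $k2^{-p}\le\varepsilon$, so that $2^{-p}\ge\varepsilon/(2k)$.
The index $m$ in (\ref{e-modulus}) is at most $p+g-1$, whence $\triangle_S(\varepsilon)\ge 2^{-g}\varepsilon/k$.
Therefore $S$ also obeys the linear modulus $\varepsilon\mapsto2^{-g}\varepsilon/k$.
\end{proof}

\section{Conclusion}

We have obtained the Expansion Theorem from one recursion in the original vocabulary.
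The inequality (\ref{e-squeeze}) does both of the required jobs: it makes the distance a uniform limit of pseudo-metric formulas,
and it ensures that the continuity secured at each stage survives in the limit.

\begin{thebibliography}{BBHU}

\bibitem[BBHU]{BBHU} I. Ben Yaacov, A. Berenstein, C. W. Henson, and A. Usvyatsov. Model theory for metric structures.
In \emph{Model Theory with Applications to Algebra and Analysis}, vol.~2, London Math. Soc. Lecture Note Series 350 (2008), 315--427.

\bibitem[BU]{BU} I. Ben Yaacov and A. Usvyatsov. Continuous first order logic and local stability.
\emph{Trans. Amer. Math. Soc.} 362 (2010), 5213--5259.

\bibitem[BY05]{BY05} I. Ben Yaacov. Uncountable dense categoricity in cats. \emph{J. Symbolic Logic} 70 (2005), 829--860.

\bibitem[DGJP]{DGJP} J. Desharnais, V. Gupta, R. Jagadeesan, and P. Panangaden. Metrics for labelled Markov processes.
\emph{Theoret. Comput. Sci.} 318 (2004), 323--354.

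\bibitem[Ha]{Ha} J. Hanson. Metric spaces are universal for bi-interpretation with metric structures. arXiv:2103.14957 (2021).

\bibitem[I94]{I94} J. Iovino. \emph{Stable Theories in Functional Analysis}. Ph.D. thesis, University of Illinois at Urbana-Champaign, 1994.

\bibitem[Ke]{Ke} H. J. Keisler. Model theory for real-valued structures. arXiv:2005.11851 (2020).
Also in \emph{Beyond First Order Model Theory}, vol.~II, CRC Press, 2023.

\bibitem[Po]{Po} M. Pop{\l}awski. All iterated function systems are Lipschitz up to an equivalent metric. arXiv:2405.16977 (2024).

\end{thebibliography}

\end{document}
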